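\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\begin{document}
\title{Contact forces in 3D granular piles with arbitrary stacking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  We solve for the contact forces in pyramids of equal, rigid,
  frictionless spheres whose triangular layers are stacked in any order.
  For HCP, for DHCP and, with probability one, for random stacking
  (RHCP), the rescaled pressure on a triangular or hexagonal base
  converges uniformly to the same closed-form profile, which has no
  central dip. Tension is confined to a surface skin of at most
  logarithmic thickness. Below an explicit slope it is absent for every
  stacking and every height. A single twin plane, in contrast, produces a
  dip of relative depth $1/8$ with no contact in tension.
\end{abstract}

\paragraph{PACS numbers:}
\begin{description}
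\item{45.70.Cc:} Static sandpiles; granular compaction
\item{61.72.Nn:} Stacking faults and other planar or extended defects
\end{description}

The pressure under a poured heap of sand can have a minimum, or \emph{dip},
below the apex~\cite{smid,brockbank}. Continuum theories address it by
postulating relations between the stress components~\cite{bcc,wittmer}. In
two dimensional lattice piles, dips have been found when horizontal
contacts may carry load~\cite{luding,oron2d}, whereas the simplest pile
without such contacts presses uniformly on its base~\cite{hong}. Oron and
Herrmann~\cite{oron} proved the same uniformity for the face centered cubic
(FCC) tetrahedron. They asked for corresponding results for other bases,
such as hexagons, and for other stackings, above all the random one. The
obstacle is that forces run along straight chains only in FCC. Elsewhere
they split, as experiments with point loads show~\cite{mueg,spannuth}, and
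one branch is negative. Mueggenburg, Jaeger and Nagel~\cite{mueg} noted that
for this reason a hexagonal close packed (HCP) pyramid under its own weight
is stable only down to five layers. Linear stress laws are known for
periodic arrays~\cite{ball}, and Tkachenko and Witten~\cite{tw} argued for
a wave equation in disordered frictionless packings. These results do not
control the individual forces, and in disordered isostatic networks the
response to a load can grow exponentially with distance~\cite{moukarzel}.

Here we answer the question of ref.~\cite{oron}, within the model used
there. The spheres are rigid and frictionless, with radius $1$ and weight
$w$. Each horizontal layer is part of a triangular lattice of spacing $2a$,
with $1<a<3/2$, so that only spheres of consecutive layers touch. The
segment joining the centers of two touching spheres is called a
\emph{bond}. It makes an angle $\theta$ with the vertical, where
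$\sin\theta=a/\sqrt3$. The bottom layer is glued to the ground.

We take the horizontal and vertical extents of a bond as the units for the
horizontal position $x\in\mathbb R^2$ and for the downward coordinate $t$.
Layer $k$ lies at $t=k$. Let $u_1,u_2,u_3$ be horizontal unit vectors with
sum zero, and let $\Lambda_0$ be the lattice generated by their
differences. A \emph{stacking} is a sequence of signs $s_k=\pm1$,
$k\in\mathbb Z$. It defines the sites of the layers by
$\Lambda_{k+1}=\Lambda_k+s_ku_1$, and the bond with label $j$ leads from
$(x,k)$ to $(x+s_ku_j,k+1)$. The signs are constant for FCC and alternate
for HCP. They have the period $+,+,-,-$ for DHCP, and they are independent
fair coin tosses for RHCP.

The shape of the base is a compact convex set $\Omega$ containing all the
vectors $s_ku_j$. The pile occupies the sites of the layers $0\le k\le L$
that lie in the cone
\begin{equation}
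  \Pi=\{(x,t):t\ge p(x)\},\qquad p(x)=\inf\{t\ge0:x\in t\Omega\}.
\end{equation}
A bond that starts in $\Pi$ stays in $\Pi$, so every sphere above the bottom
layer rests on three others. We call $d=t-p(x)$ the \emph{depth} of a point.

Consider the sphere at $(x,k)$. Let $f_j$ and $f'_j$ be the forces in its
lower and upper bonds with label $j$, in units of $w/(3\cos\theta)$ and
positive in compression. We put $f_j'=0$ if the upper neighbor is absent.
The sphere is in equilibrium when
\begin{equation}
  \sum_j f_j\,e_j^{s_k}=\sum_j f'_j\,e_j^{s_{k-1}}+b,\qquad
  e_j^s=\frac{(1,\sqrt2\,s\,u_j)}{\sqrt3},\quad b=(\sqrt3,0,0).
  \label{eq:balance}
\end{equation}
The two horizontal equations have been multiplied by $\sqrt2$, because this
makes $e_1^s,e_2^s,e_3^s$ an orthonormal basis, with sum $b$, for both signs
$s$. Since $e_i^s\cdot e_j^{-s}=2/3-\delta_{ij}$, we get
\begin{equation}
  f=T_kf'+(1,1,1),\qquad
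  (T_k)_{ij}=\begin{cases}\delta_{ij}& s_k=s_{k-1},\\
  2/3-\delta_{ij}& s_k\ne s_{k-1}.\end{cases}
  \label{eq:rec}
\end{equation}
Both matrices are orthogonal and fix $(1,1,1)$. The second is the Grover
matrix, so that for RHCP the homogeneous recursion is a quantum walk with a
coin that is random in time, similar to those of ref.~\cite{joye}.

For two bonds $\alpha,\beta$, let $K(\alpha,\beta)$ be the sum, over the
descending paths of bonds from $\beta$ to $\alpha$, of the product of the
entries of the $T_k$ met on the way, with $K(\alpha,\alpha)=1$. Path sums of
this kind appear in ref.~\cite{tw}. The unique equilibrium is
\begin{equation}
  f(\alpha)=\sum_{\beta\ \text{starting in}\ \Pi}K(\alpha,\beta).
  \label{eq:paths}
\end{equation}
A bottom sphere exerts a normal force $wN$ and a shear force $wS\tan\theta$
on the ground. If eq.~\ref{eq:rec} is also applied to layer $L$, these are
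given by
\begin{equation}
  N(x)=\frac13\sum_jf_j(x,L),\qquad S(x)=\frac{s_L}3\sum_jf_j(x,L)\,u_j.
  \label{eq:ground}
\end{equation}
For FCC, eq.~\ref{eq:paths} counts the spheres on a chain. When $\Omega$ is
the triangle with vertices $u_j$ this gives $N=1+L/3$, the result of
ref.~\cite{oron}. In general the number of paths is exponential and their
signs vary, and we need another form of the solution.

Until we come to the twinned pile, $\Omega$ is a polygon with $n$ sides and
diameter $D$. Side $i$ has the outward unit normal $\nu_i$ and lies at
distance $r_i$ from the origin, so that $p(x)=\max_i q_i\cdot x$ with
$q_i=\nu_i/r_i$. We assume
\[
  r=\min_i r_i>1,\qquad\hbox{and write}\quad \lambda=\frac d{r-1}.
\]
The assumption says that the faces are less steep than the bonds, whose
slope is $54.7^\circ$ as $a\to1$. We call $\Omega$ \emph{rational} if each
side is parallel to a vector of $\Lambda_0$, as for triangles and hexagons
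bounded by lattice rows. The letter $C$ denotes constants that depend only
on $\Omega$ and, for a periodic stacking, on the period.

Put $s(t)=s_k$ for $k<t<k+1$, and let $v(x,t)\in\mathbb R^3$ solve
\begin{equation}
  \partial_tv+H_{s(t)}(\nabla)v=b\,1_\Pi,\qquad v=0\ \hbox{ for } t\le0,
  \label{eq:pde}
\end{equation}
where $H_s(\xi)=\sum_j s\,(\xi\cdot u_j)\,e_j^s(e_j^s)^T=A(\xi)+sB(\xi)$,
with
\[
  A(\xi)=\frac1{\sqrt2}\begin{pmatrix}0&\xi^T\\ \xi&0\end{pmatrix},\qquad
  B(\xi)=\frac23\begin{pmatrix}0&0\\0&\sum_j(\xi\cdot u_j)u_ju_j^T\end{pmatrix}.
\]
Between two layers, eq.~\ref{eq:pde} says that along a line of direction
$(su_j,1)$ the component $v\cdot e_j^s$ grows at unit rate inside $\Pi$ and
is constant outside. Hence $v$ is continuous and vanishes outside $\Pi$. Let
$F(\alpha)$ and $F'(\alpha)$ be the values of this component at the upper
and lower ends of a bond $\alpha$.

We call $\beta$ an \emph{entry bond} if it starts outside $\Pi$ and ends in
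$\Pi$, and we let $\chi_\beta\in[0,1]$ be the fraction of it that lies in
$\Pi$. Define $E=f-F'+1/2$. On an entry bond $E=1/2-\chi_\beta$. On a bond
starting in $\Pi$ we have $F'=F+1$, and so $E=f-F-1/2$. At each sphere the
outgoing $F$ is $T_k$ times the incoming $F'$. By eq.~\ref{eq:rec}, the
outgoing $E$ is then $T_k$ times the incoming $E$, with no weight term.
Thus, for every stacking,
\begin{equation}
  f(\alpha)=F(\alpha)+\frac12+E(\alpha),\qquad
  E(\alpha)=\sum_{\beta\ \rm entry}K(\alpha,\beta)\Bigl(\frac12-\chi_\beta\Bigr).
  \label{eq:identity}
\end{equation}

Orthogonality keeps $E$ small (appendix, part A). \emph{Its root mean square
over the bonds leaving any layer of the pile is at most $1/2$}, although the
mean force grows in proportion to the height. For a single bond starting at
depth $d$ we have
\begin{subequations}
\begin{align}
  |E(\alpha)|&\le\tfrac14\sqrt{9(m+1)^2+3},\label{eq:E1}\\
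  |E(\alpha)|&\le C\sqrt{d+1}\,\log(d+2)\qquad\hbox{if $\Omega$ is rational.}
  \label{eq:E2}
\end{align}
\end{subequations}
Here $m$ is the largest number of bonds in an ascending path within the pile
from the upper end of $\alpha$. Each upward step lowers the depth by at least
$1-1/r$, so $m\le r\lambda$.

The stacking enters eq.~\ref{eq:pde} only through the term $s(t)B$, which
averages out when the two signs are equally frequent. Let $v^0$ be the
solution for $s\equiv0$. For a site of layer $k$ at depth $d$, we prove in
the appendix (part C) that
\begin{equation}
  |v-v^0|\le C(d+1)^{5/6}\Delta^{1/6},\qquad
  \Delta=\max_{1\le l\le r\lambda+1}|s_{k-1}+\dots+s_{k-l}|.
  \label{eq:average}
\end{equation}
The equation for $v^0$ is that of a medium whose horizontal stress is
isotropic and equal to $\frac12\tan^2\theta$ times the vertical stress. This
is the closure postulated by Bouchaud, Cates and Claudin~\cite{bcc}, with the
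constant now fixed by the geometry.

Set $c=1/\sqrt2$. Substitution shows that
$v^0=\sqrt3\,(\partial_t\Phi,-c\nabla\Phi)$, where $\Phi$ is the retarded
solution of $\partial_t^2\Phi-c^2\nabla^2\Phi=1_\Pi$. In the sector $W_i$
where $p(x)=q_i\cdot x$, we have $\partial_t1_\Pi=\delta(t-p)$ and
$\nabla1_\Pi=-q_i\,\delta(t-p)$. Poisson's formula for the wave equation
therefore gives
\begin{equation}
  v^0\cdot e_j^s=\sum_i(1+s\,u_j\cdot q_i)P_i,\qquad
  P_i(x,t)=\frac1{2\pi c}\int\frac{d^2y}{\sqrt{c^2(t-q_i\cdot y)^2-|x-y|^2}},
  \label{eq:poisson}
\end{equation}
where $y$ runs over the part of $W_i$ in the ellipse $|x-y|<c(t-q_i\cdot y)$.

To evaluate the integral, put $d_i=t-q_i\cdot x$ and
$\gamma_i=(1-c^2/r_i^2)^{-1/2}$, and substitute
\begin{equation}
  y=x+c\gamma_i^2d_i\,(z_1-c/r_i)\,\nu_i+c\gamma_id_i\,z_2\,\nu_i^\perp .
  \label{eq:subst}
\end{equation}
The square root becomes $c\gamma_id_i(1-z_1^2-z_2^2)^{1/2}$ and the Jacobian
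is $c^2\gamma_i^3d_i^2$, giving
\begin{equation}
  P_i=\gamma_i^2\,d_i\,\frac{\mathcal A_i}{4\pi}.
  \label{eq:caps}
\end{equation}
Here $\mathcal A_i$ is the area of the set of points $z$ of the unit sphere
for which eq.~\ref{eq:subst} gives $y\in W_i$. This set is the intersection
of two caps, one for each edge of $W_i$. Let their angular radii be
$\omega,\omega'$. If their boundaries cross, the Gauss--Bonnet formula gives
\[
  \mathcal A_i=2(\pi-\Theta-\varphi\cos\omega-\varphi'\cos\omega'),
\]
where $\varphi,\varphi',\Theta$ are the angles of the spherical triangle
formed by the two centers and a crossing point. Otherwise the caps are
nested, are disjoint or cover the sphere, and the area is immediate.

It remains to bound $\Delta$. For HCP, DHCP and every periodic stacking of
mean zero, $\Delta\le C$. For RHCP, Hoeffding's inequality shows that a sum
of $l$ signs exceeds $3\sqrt{l\log L}$ in modulus with probability at most
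$2L^{-9/2}$. Only $O(L^2)$ such sums occur in the pile. By the
Borel--Cantelli lemma, almost surely $\Delta\le C\sqrt{(d+1)\log L}$ at all
sites for all large $L$.

Since $\Delta\ge1$, eqs.~\ref{eq:identity}, \ref{eq:E2} and~\ref{eq:average}
combine into our main result. \emph{If $\Omega$ is rational, every contact
force in the pile satisfies}
\begin{equation}
  \Bigl|f_j(x,k)-\sum_i(1+s_ku_j\cdot q_i)P_i(x,k)\Bigr|\le
  \begin{cases}C(d+1)^{5/6}&\text{HCP, DHCP},\\
  C(d+1)^{11/12}(\log L)^{1/12}&\text{RHCP},\end{cases}
  \label{eq:main}
\end{equation}
\emph{the second bound holding almost surely for all large $L$. In
particular, uniformly on the base,}
\begin{equation}
  N(x)=P(x,L)+o(L),\qquad S(x)=\frac12\sum_iq_iP_i(x,L)+o(L),\qquad
  P=\sum_iP_i.
  \label{eq:base}
\end{equation}
No average over samples or over neighboring spheres is involved.

As an example, take a regular $n$-gon centered at the origin. At $x=0$ the
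caps are $z_1\sin\psi\pm z_2\cos\psi\ge(c/r)\sin\psi$, with
$\tan\psi=\gamma_i\tan(\pi/n)$. The spherical triangle is isosceles, with
$\Theta=\pi-2\pi/n$ and $\cos\varphi=(c/r)\cos(\pi/n)$. Under the apex we
find
\begin{equation}
  P(0,L)=\frac{L}{1-c^2/r^2}
  \Bigl(1-\frac n\pi\tan\frac\pi n\;\varphi\cot\varphi\Bigr).
\end{equation}

The profile $P$ vanishes at the rim and, as we show below, is positive
inside, so it is not uniform. \emph{It has no central dip, whatever the
polygon.} Indeed, $P=\partial_t\Phi$ is homogeneous of degree one and solves
the homogeneous wave equation inside $\Pi$. At $t=1$ this reads
\[
  \sum_{i,j=1}^2(c^2\delta_{ij}-x_ix_j)\,\partial_i\partial_jP=0 .
\]
The equation is elliptic in the disc $|x|<c$. Hence $P$ is smooth there, and
by the maximum principle it has no strict local minimum in that disc.

We now turn to the sign of the forces. For $|y-x|\le d/3$ we have
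$2d/3\le t-p(y)\le4d/3$. This disc therefore lies in the domain of the
integrals in eq.~\ref{eq:poisson}, and contributes at least $3/(4\pi d)$ per
unit area to $P$. Thus $P\ge d/12$, and the sum in eq.~\ref{eq:main} is at
least $(1-1/r)d/12$. \emph{For rational $\Omega$, tension can therefore occur
only at depths $d\le C$ in HCP and DHCP, and almost surely, for large $L$,
only at depths $d\le C\log L$ in RHCP.} The logarithm is sharp for steep
piles (appendix, part D).

Spheres without cohesion need every force to be nonnegative, including those
in the skin. For this we use a bound that holds for any polygon and any
stacking (appendix, part C):
\begin{equation}
  |F(\alpha)-d|\le(1+\kappa)\lambda,\qquad
  \kappa=\frac{12\,n}\pi\sqrt{\frac D{r-1}}.
  \label{eq:hydro}
\end{equation}
For $m\ge3$, eq.~\ref{eq:E1} gives $|E|\le\frac12+0.85\,m$, since this holds
at $m=3$ and the right side of eq.~\ref{eq:E1} has slope less than $3/4$.
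With $m\le r\lambda$ and $d=(r-1)\lambda$, eq.~\ref{eq:identity} yields
\[
  f\ge(0.15\,r-2-\kappa)\lambda .
\]
For $m=0,1,2$, eq.~\ref{eq:rec} gives in turn $f=1$, $2/3\le f\le7/3$ and
$f\ge2/9$. Hence \emph{every contact is strictly compressed, for every
stacking and every height, as soon as}
\begin{equation}
  0.15\,r>2+\kappa .
  \label{eq:stable}
\end{equation}
Under dilation of $\Omega$ the number $\kappa$ stays bounded, so every
polygonal shape satisfies eq.~\ref{eq:stable} below some positive slope. It
suffices to have $r\ge160$ for the centered equilateral triangle and
$r\ge250$ for the centered regular hexagon.

Finally, we show that a stacking which does not average out can create a dip.
Let $L=2M$, with $s_k=1$ for $k<M$ and $s_k=-1$ for $k\ge M$. This is an FCC
pile with one twin plane at half height. Let $\Omega$ be either the triangle
with vertices $2u_j$, whose faces are as steep as the bonds, or a centered
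disc of radius $r\ge5/3$. In both cases, for all $i,j$,
\begin{equation}
  1+p(-u_i)\le4\,(1-p(u_j)).
  \label{eq:twincond}
\end{equation}

Define $g_i$ from the set $\Omega-u_i$ as $p$ is defined from $\Omega$. The
point $(y-lu_i,M-l)$ lies in $\Pi$ exactly when
$l\le\ell_i=M-g_i(y-Mu_i)$. A sphere at $(y,M)$ thus receives the forces
$f_i'=\lfloor\ell_i\rfloor$. Since $p$ is subadditive,
\[
  \frac d{1+p(-u_i)}\le\ell_i\le\frac d{1-p(u_i)}.
\]
By eq.~\ref{eq:twincond} we have $\ell_j\le4\min_i\ell_i$, and so
$f'_j\le4\min_if_i'+3$. It follows that $f_1=1+(2f_2'+2f_3'-f_1')/3\ge0$, and
likewise for $f_2$ and $f_3$. In all other layers the forces increase along
the chains. \emph{No contact of the twinned pile is in tension.}

Suppose that $x+Mu_j\in M\Omega$ for each $j$. The three chains ending at
$(x,2M)$ then begin at these points of the twin plane, and
eqs.~\ref{eq:rec} and~\ref{eq:ground} give exactly
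\begin{equation}
  N(x)=2M+1-\frac29\sum_{i\ne j}\bigl\lceil g_i(x+Mu_j-Mu_i)\bigr\rceil
  +\frac19\sum_i\bigl\lceil g_i(x)\bigr\rceil .
  \label{eq:twin}
\end{equation}
The six terms of the first sum correspond to the six spots seen under a
twinned crystal in ref.~\cite{spannuth}. The last sum comes from the three
negative branches, which meet on the axis.

For the disc, put $X=x/M$, divide by $M$ and let $M\to\infty$. The first sum
is smooth near $X=0$ and invariant under rotation by $2\pi/3$, so it is a
constant plus $O(|X|^2)$. The last term is at least $|X|/(3r+3)$. \emph{The
limiting pressure under the twinned circular cone thus has a strict, cusped
minimum below the apex.}

For the triangle, put $y_l=2x\cdot u_l$. Then
$g_i(x)=\max(-y_i/4,-y_j,-y_l)$, where $\{i,j,l\}=\{1,2,3\}$. Let
$h(x)=\max_ly_l-4\min_ly_l$. In the hexagon $h\le3M$ every $y_l$ is at least
$-2M/3$, so eq.~\ref{eq:twin} applies. There
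$g_i(x+Mu_j-Mu_i)=(3M-y_i)/4$, and these six numbers add up to $9M/2$.
Relabel so that $y_1\le y_2\le y_3$, and write $y_2=\mu y_1$ with
$-1/2\le\mu\le1$. Then
\[
  \sum_ig_i(x)=\bigl(2+\max(\tfrac14,\mu)\bigr)|y_1|,\qquad h=(5+\mu)|y_1|,
\]
and the ratio of the two lies between $3/7$ and $1/2$. Allowing for the
rounding, we obtain
\begin{equation}
  M+\frac{h(x)}{21}-1<N(x)<M+\frac{h(x)}{18}+2\qquad\hbox{for } h(x)\le3M .
  \label{eq:dip}
\end{equation}
\emph{Up to bounded terms, the load is $M$ under the apex and at least $8M/7$
all along the boundary of the hexagon.}

In conclusion, the forces in a pyramid of any stacking are given by a linear
hyperbolic system, up to a remainder that the orthogonality of
eq.~\ref{eq:rec} keeps small (eq.~\ref{eq:identity}). HCP, DHCP and RHCP
piles share the explicit pressure and shear of eqs.~\ref{eq:caps}
and~\ref{eq:base}, so stacking disorder alone gives no dip. One twin plane
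does give a dip (eq.~\ref{eq:dip}), without friction, polydispersity or
horizontal contacts. Two limitations remain. The condition in
eq.~\ref{eq:stable} is crude, since it requires slopes of a fraction of a
degree, and we have not determined the largest slope at which all stackings
stand. Also, when the skin of a steep pile does contain tension, our solution
describes a pile whose skin is bonded. How an unbonded skin rearranges is not
treated here.

\section{Appendix}

\paragraph{A. The remainder $E$.}
Let $\Pi'$ be either $\Pi$ or one of the half-spaces
$\Pi_i=\{t\ge q_i\cdot x\}$. We first show that the rows $K(\alpha,\cdot)$,
restricted to the entry bonds of $\Pi'$, are orthonormal as $\alpha$ runs
over the bonds leaving one layer of $\Pi'$.

Attach orthonormal vectors to the entry bonds and propagate them with the
matrices $T_k$. The vector on $\alpha$ has the coordinates $K(\alpha,\cdot)$.
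Suppose that the vectors arriving at layer $k$ are orthonormal, and
orthogonal to those on all later entry bonds. Since $T_k$ is orthogonal, the
same holds for the vectors leaving layer $k$, and hence for those arriving at
layer $k+1$. For $\Pi$ this induction starts at the apex. In $\Pi_i$ the
ascending paths from two given bonds have bounded length, so we may cut
$\Pi_i$ off above them and start there.

A path of bonds with a fixed label enters $\Pi$ only once. The entry bonds
down to layer $k$ are therefore as numerous as the bonds leaving that layer.
Bessel's inequality and $|1/2-\chi_\beta|\le1/2$ now give the bound $1/2$ on
the root mean square of $E$.

For eq.~\ref{eq:E1}, consider the sites of the infinite packing reached from
the upper end of $\alpha$ by $m$ upward steps, of which $m_+$ have sign $+$
and $m_-$ have sign $-$. Each is displaced by $-\sum_jz_ju_j$, where the $z_j$
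are integers in $[-m_-,m_+]$ with sum $m_+-m_-$. The number of such triples
is
\[
  \binom{m+2}2+m_+m_-\le\frac{3(m+1)^2+1}4 .
\]
Continue each entry bond that contributes to $E(\alpha)$ upward, keeping its
label, to a bond that ends at one of these sites. This map is injective. The
sum in eq.~\ref{eq:identity} therefore has at most $(9(m+1)^2+3)/4$ nonzero
terms, and the Cauchy--Schwarz inequality gives eq.~\ref{eq:E1}.

For eq.~\ref{eq:E2}, let $(x_0,k)$ be the upper end of $\alpha$. All paths to
it lie in the cone $\Gamma=\{|x-x_0|\le k-t\}$. Keep only the entry bonds
whose first point in $\Pi$ lies in $\Gamma$, and assign each to the face of
least index that contains this point. The bonds assigned to face $i$ are
exactly the entry bonds of $\Pi_i$ that cross its boundary plane in a certain
convex set of diameter at most $Cd$.

Let $\zeta\in\Lambda_0$ be a nonzero vector parallel to side $i$. Divide the
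entry bonds of $\Pi_i$ into rows $R=\{\beta_R+l\zeta:l\in\mathbb Z\}$. Their
lower ends satisfy $0\le t-q_i\cdot x\le2$, so there are at most $C$ rows per
layer. Hence at most $C(d+1)$ rows contain assigned bonds. In each of them
the assigned bonds form an interval $I_R$ of at most $C(d+1)$ values of $l$,
on which $\chi_\beta$ has a constant value $\chi_R$.

Put $\hat K_R(\eta)=\sum_lK(\alpha,\beta_R+l\zeta)e^{-\mathrm il\eta}$. The
kernel $K$ is invariant under translation by $\zeta$, and the rows of $K$
belonging to the bonds $\alpha+l\zeta$ are orthonormal. This means that
$\sum_R|\hat K_R(\eta)|^2=1$ for every $\eta$. By Parseval's identity and the
Cauchy--Schwarz inequality in $R$, the contribution of face $i$ to
$E(\alpha)$ has modulus
\[
  \Bigl|\int_{-\pi}^\pi\sum_R(\tfrac12-\chi_R)\,\hat K_R(\eta)\,
  \overline{\hat 1_{I_R}(\eta)}\,\frac{d\eta}{2\pi}\Bigr|
  \le C\sqrt{d+1}\int_{-\pi}^\pi\min\Bigl(d+1,\frac1{|\eta|}\Bigr)d\eta .
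\]
Summing over the faces proves eq.~\ref{eq:E2}.

\paragraph{B. A Fourier estimate.}
Let $s(t)$ be any piecewise constant function with values in $[-1,1]$. Then
$H_s=A+sB$ is a convex combination of $H_1$ and $H_{-1}$, so it is symmetric
and $\|H_s(\xi)\|\le|\xi|$. The propagator $U(t,\tau;\xi)$ of
$\partial_t+\mathrm iH_{s(t)}(\xi)$ is unitary.

Let $J$ be an interval of length $|J|$. Suppose that for $\tau\in J$ the
polygons
\[
  Q_\tau=\{x:q_i\cdot x+c_i\le\tau\ \hbox{for all } i\}
\]
have diameter at most $\ell$, the $c_i$ being constants. Let $V$ be the
retarded solution of the system in eq.~\ref{eq:pde} with the source
$b\,1_J(\tau)1_{Q_\tau}(x)$, taken at a time $t$ after $J$. Its Fourier
transform is $\hat V(\xi)=\int_JU(t,\tau;\xi)\,b\,\hat1_{Q_\tau}(\xi)\,d\tau$.
We claim that
\begin{equation}
  \int|\hat V|\,\frac{d^2\xi}{(2\pi)^2}\le
  \frac{2\sqrt6\,n}\pi\sqrt{\frac{\ell\,|J|}{r-1}},\qquad
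  \int|\xi|^{9/20}\,|\hat V|\,d^2\xi\le C',
  \label{eq:fourier}
\end{equation}
where $C'$ depends only on $n,r,\ell$ and $|J|$.

For side $i$ write $\xi=\rho\,\nu_i+\eta\,\nu_i^\perp$, so that $\rho$ and
$\eta$ depend on $i$. The divergence theorem gives
\begin{equation}
  \hat1_{Q_\tau}(\xi)=\sum_i\frac{\mathrm i\rho}{\rho^2+\eta^2}\,
  e^{-\mathrm i\rho r_i(\tau-c_i)}\,G_i(\tau,\eta),\qquad
  |G_i|\le\min\Bigl(\ell,\frac2{|\eta|}\Bigr),
  \label{eq:sides}
\end{equation}
where $G_i$ is the integral of $e^{-\mathrm i\eta\,x\cdot\nu_i^\perp}$ along
side $i$ of $Q_\tau$. Thus $\hat V=\sum_i\mathrm i\rho\,|\xi|^{-2}Y_i$, with
\[
  Y_i(\rho,\eta)=\int_JU(t,\tau;\xi)\,b\,
  e^{-\mathrm i\rho r_i(\tau-c_i)}G_i(\tau,\eta)\,d\tau .
\]

We bound $Y_i$ by duality, using the classical energy inequality on a
spacelike line. Fix $\eta$ and a smooth, compactly supported function
$\phi(\rho)\in\mathbb C^3$, and set
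$\Psi(y,\tau)=\int e^{\mathrm i\rho y}\,U(t,\tau;\xi)^*\phi(\rho)\,d\rho$.
Then
\[
  \partial_\tau\Psi+H_s(\nu_i)\,\partial_y\Psi
  +\mathrm i\eta H_s(\nu_i^\perp)\Psi=0,
  \qquad\int|\Psi|^2dy=2\pi\|\phi\|_2^2 .
\]
The integral of $|\Psi|^2$ over $y<r_i(\tau-c_i)$ has the derivative
$r_i|\Psi|^2-\bar\Psi\cdot H_s(\nu_i)\Psi\ge(r-1)|\Psi|^2$, evaluated at the
moving end point. Integrating over $J$, we get
\[
  \int_J|\Psi(r_i(\tau-c_i),\tau)|^2d\tau\le\frac{2\pi}{r-1}\|\phi\|_2^2 .
\]
Now $\int Y_i\cdot\bar\phi\,d\rho
=\int_JG_i\;b\cdot\bar\Psi(r_i(\tau-c_i),\tau)\,d\tau$ and $|b|^2=3$, so that
\[
  \|Y_i(\cdot,\eta)\|_2\le\sqrt{\frac{6\pi|J|}{r-1}}\,
  \min\Bigl(\ell,\frac2{|\eta|}\Bigr).
\]
The first bound in eq.~\ref{eq:fourier} follows from the Cauchy--Schwarz
inequality in $\rho$ and the two integrals
\[
  \int\frac{\rho^2\,d\rho}{(\rho^2+\eta^2)^2}=\frac\pi{2|\eta|},\qquad
  \int\min\Bigl(\ell,\frac2{|\eta|}\Bigr)\frac{d\eta}{\sqrt{|\eta|}}
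  =8\sqrt{2\ell}.
\]
For the second bound, the norm of $|\xi|^{9/20-1}$ in $L^2(d\rho)$ is a finite
constant times $|\eta|^{-1/20}$, and the integral over $\eta$ again
converges.

\paragraph{C. Proof of eqs.~\ref{eq:hydro} and~\ref{eq:average}.}
Both fields vanish at depth $0$, so let $d>0$. Move the origin to the point of
the surface above the site. The site is then $(0,d)$, and
$p(x)=\max_i(q_i\cdot x+c_i)$ with $\max_ic_i=0$. Only the source in the cone
$\Gamma=\{|x|\le d-t\}$ affects the site. For $v$ this follows from transport
along lines, and for $v^0$ from Poisson's formula.

In $\Gamma$ we have $|p(x)|\le(d-t)/r$. Hence the points of $\Gamma$ with
$t<-\lambda$ are outside $\Pi$, and those with $t\ge\lambda'=d/(r+1)$ are
inside. At the remaining points $q_i\cdot x\le\lambda$ and $t\ge-\lambda$, so
the constraint $q_i\cdot x+c_i\le t$ holds automatically if
$c_i\le-2\lambda$. We may therefore replace each $c_i$ by
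$\max(c_i,-2\lambda)$, remove the source for $t<-\lambda$, and replace it by
the constant $b$ for $t>\lambda'$. This gives
\begin{equation}
  v(0,d)=(d-\lambda')\,b+V(0,d),
  \label{eq:local}
\end{equation}
with $V$ as in part B and $J=[-\lambda,\lambda']$. Here $|J|\le2\lambda$ and
$Q_\tau\subset3\lambda\Omega$, so we can take $\ell=3\lambda D$. By
eq.~\ref{eq:fourier}, $|V|\le\kappa\lambda$. Since $b\cdot e_j^s=1$ and
$\lambda'\le\lambda$, this proves eq.~\ref{eq:hydro}.

Eq.~\ref{eq:local} also holds for $v^0$, with a field $V^0$ generated by the
same source as $V$. Thus $|v-v^0|\le2\kappa\lambda$, which proves
eq.~\ref{eq:average} for $d\le1$. For $d>1$, divide $x$, $t$ and the fields by
$d$. Then $\ell$ and $|J|$ are at most $C$, and
$|\int_\tau^1s|\le\varepsilon=\Delta/d\le C$ for $\min J\le\tau\le1$. Let $U^0$
be the propagator for $s\equiv0$. Duhamel's formula reads
\[
  U(1,\tau)-U^0(1,\tau)=-\mathrm i\int_\tau^1s(\sigma)\,
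  U(1,\sigma)B(\xi)U^0(\sigma,\tau)\,d\sigma .
\]
The matrix that multiplies $s(\sigma)$ has norm at most $|\xi|$, and its
derivative has norm at most $2|\xi|^2$. One integration by parts gives
$\|U-U^0\|\le C\varepsilon|\xi|(1+|\xi|)$.

Let $Z\ge2$. For $|\xi|\le Z$ we use this bound together with
eq.~\ref{eq:sides}, and for $|\xi|>Z$ we use the second bound in
eq.~\ref{eq:fourier}. The result is
\[
  |V-V^0|\le C\varepsilon Z^2\log Z+CZ^{-9/20}.
\]
With $Z=2+\varepsilon^{-2/5}$ the right side is at most $C\varepsilon^{1/6}$.
Multiplying by $d$ gives eq.~\ref{eq:average}.

\paragraph{D. Tension at logarithmic depth.}
Suppose that a side of $\Omega$ has the normal $\nu_i=su_1$, with $s=\pm1$,
and that $r_i<3/2$. Take a layer $k$ with $s_k=-s$, preceded by more than
$r\lambda+1$ signs equal to $s$. Take a sphere of this layer at depth
$d=o(k)$ under the middle of face $i$. Its three chains run straight up to
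that face, so
\[
  f_1'=\Bigl\lfloor\frac{r_id}{r_i-1}\Bigr\rfloor,\qquad
  f_2'=f_3'=\Bigl\lfloor\frac{2r_id}{2r_i+1}\Bigr\rfloor .
\]
By eq.~\ref{eq:rec},
\[
  f_1\le\frac43-\frac{r_i(3-2r_i)}{(r_i-1)(2r_i+1)}\,d,
\]
which is negative for $d\ge C$.

In RHCP, divide the layers between $L/2$ and $L$ into disjoint blocks of
length $\lfloor\frac12\log_2L\rfloor$. Independently, each block reads
$s,\dots,s,-s$ with probability at least $L^{-1/2}$. By the Borel--Cantelli
lemma, almost surely such a block exists for all large $L$. The pile then has
tensile contacts at a depth proportional to $\log L$. This also shows that the
absence of tension for all stackings requires some restriction on the slope
beyond $r>1$.

\end{document}
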